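\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}

\title[Disintegration by inclusion--exclusion]
{Disintegration of simplicial homology by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convolution algebra of a strong semilattice of Banach algebras need not be
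isomorphic to the $\ell^1$-direct sum of its constituents. We show, by an
inclusion--exclusion formula, that the two algebras always have isomorphic
simplicial chain complexes. This gives a short proof of Choi's disintegration
theorem. As originally stated, that theorem fails for some non-unital algebras;
we construct its splitting homotopy in every case where one exists. These cases
include Clifford semigroups and normal bands.
\end{abstract}

\maketitle

\section{Introduction}

When a semigroup is assembled from pieces indexed by a semilattice, one would like
to compute the simplicial homology of its $\ell^1$-algebra from those pieces.
Low-degree results for Clifford semigroups are due to Bowling and Duncan \cite{BD}
and to Gourdeau, Pourabbas and White \cite{GPW}. Choi treated semilattices in all
degrees \cite{Ch1}, and then formulated a `disintegration theorem' for strong
semilattices of Banach algebras \cite[Theorems 3.6 and 3.8]{Ch2}. It says that, up
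to bounded homotopy, one may discard all tensors whose factors do not come from a
single constituent algebra.

The argument in \cite{Ch2} first handles finite free semilattices, using a
quantitative normalisation theorem for contractible algebras. It then builds a
homotopy degree by degree, for all semilattices at once and compatibly with a system
of transfer maps. Choi, Gourdeau and White \cite{CGW} later dealt with band
semigroups by an iterated normalisation of cyclic cocycles and the Connes--Tzygan
sequence, and suggested that similar calculations would recover some of the results
on Clifford semigroups.

In this article we write down an \emph{isomorphism} between the simplicial chain
complex of the convolution algebra and that of the same Banach space with
coordinatewise multiplication (Theorem~\ref{t:iso}). This removes the semilattice
structure from the problem. What is left is a short calculation for a direct sum. We
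need no relative homology, free semilattices, transfer maps or induction on the
degree.

The statement in \cite{Ch2} needs a correction. It allows arbitrary non-unital
constituents, and in that generality it is false (Example~\ref{eg:zero}).
Theorem~\ref{t:main} therefore gives a necessary and sufficient condition for each
of its two conclusions, so that no true instance is lost. Both conclusions hold, for
every semilattice and all transition maps, when the constituents have identities of
norm one. They also hold in all the applications made in \cite{Ch2}.

The idempotents in our formula come from the M\"obius algebra of Solomon and Greene
\cite{So,Gr}. Choi used such idempotents in \cite{Ch3}, where he showed that
$\ell^1(L)$ is isomorphic to its pointwise counterpart exactly when the semilattice
$L$ is uniformly locally finite. Related equivalences in algebraic Hochschild
homology appear under the name of discretisation in work of Corti\~nas and Li
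\cite[\S4.1]{CL}. The step we add is to choose the idempotents \emph{separately for
each tensor}, using only the indices which occur in it. The resulting map is bounded
whatever the semilattice, and it still commutes with the face maps.

Apart from elementary properties of $\ell^1$-sums and projective tensor products,
the proofs are self-contained.

\section{Definitions and preliminaries}

Let $L$ be a \emph{semilattice}, that is, a commutative semigroup of idempotents. We
write $f\preceq e$ when $ef=f$.

\begin{defn}[{\cite[\S2]{Ch2}}]
A \emph{strong semilattice of Banach algebras} $(L,A)$ is given by Banach algebras
$A_e$ $(e\in L)$ and contractive homomorphisms $\phi_{f,e}:A_e\to A_f$
$(f\preceq e)$, with $\phi_{e,e}=\id$ and $\phi_{g,f}\phi_{f,e}=\phi_{g,e}$. Its
\emph{convolution algebra} $\fA$ is the $\ell^1$-sum of the $A_e$, with product
\[
 ac=\phi_{ef,e}(a)\,\phi_{ef,f}(c)\in A_{ef}\qquad(a\in A_e,\ c\in A_f).
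\]
\end{defn}

We fix $(L,A)$, and write $\fP$ for the same $\ell^1$-sum with the coordinatewise
product. Thus $A_eA_f=0$ in $\fP$ whenever $e\ne f$.

\subsection*{The action of $L$}
For $f\in L$ define a linear contraction $T_f$ on $\fA$ by $T_fa=\phi_{ef,e}(a)$ for
$a\in A_e$. It is the identity on $A_e$ if $e\preceq f$, and
\begin{equation}\label{eq:T}
 T_fT_g=T_{fg},\qquad T_f(ac)=(T_fa)c=a(T_fc)\qquad(a,c\in\fA).
\end{equation}
The first identity is the composition rule for the transition maps. In the second,
for $a\in A_e$ and $c\in A_g$, all three terms equal
$\phi_{efg,e}(a)\phi_{efg,g}(c)$.

\subsection*{Words and blocks}
To a \emph{word} $\be=(e_0,\dots,e_n)$ with letters in $L$ we attach the
\emph{block} $A_\be=A_{e_0}\ptp\cdots\ptp A_{e_n}$. The space
$\cC_n=\fA^{\ptp(n+1)}$ is isometrically the $\ell^1$-sum of these blocks. Hence a
uniformly bounded family of operators on the blocks defines an operator on $\cC_n$,
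whose norm is the supremum of their norms. Within a word, $e^k$ denotes a string of
$k$ copies of $e$.

\section{Hochschild homology for $\fA$ and $\fP$}

For any Banach algebra, the \emph{face maps} in degree $n\geq1$ are
\[
 \partial_i(a_0\otimes\dots\otimes a_n)=
 \begin{cases}
  a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_n &(0\le i<n),\\
  a_na_0\otimes a_1\otimes\dots\otimes a_{n-1} &(i=n),
 \end{cases}
\]
and the boundary operator of the simplicial chain complex is
$\sum_i(-1)^i\partial_i$. The spaces $\cC_n$ thus carry two boundary operators:
$d$, coming from $\fA$, and $b$, coming from $\fP$. We usually omit degrees from the
notation. A complex of Banach spaces with boundary $b$ is \emph{split} if it has a
\emph{splitting}, that is, a family $h$ of bounded maps of degree one with
$bh+hb=\id$.

The faces of $\fP$ act on a block $A_\be$ in a very simple way. Read indices modulo
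$n+1$. If $e_i\ne e_{i+1}$ then $\partial_i$ vanishes on $A_\be$; otherwise it maps
$A_\be$ into the block obtained by deleting $e_i$. In particular,
\begin{equation}\label{eq:letters}
 \text{a non-zero face of $\fP$ does not change the set of letters of a word.}
\end{equation}
Therefore $(\cC,b)=\cD\oplus\cM$ as complexes, where the \emph{diagonal part} $\cD$
is the $\ell^1$-sum of the blocks of constant words and the \emph{mixed part} $\cM$
is the $\ell^1$-sum of all other blocks. Note that $d=b$ on $\cD$, and that
$\cM_0=0$. Let $q$ be the coordinate projection onto $\cM$.

For $e\ne f$, the blocks of the words $e^kf^l$ $(k,l\ge1)$ form a subcomplex
$\cW^{e,f}$ of $\cM$. Let $\cW\subseteq\cM$ be the $\ell^1$-sum of these
subcomplexes. We always equip $\cM$ and $\cW$ with the boundary $b$, so they depend
on neither the product of $L$ nor the transition maps.

\subsection*{The disintegration theorem}
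Following \cite{Ch2}, define a contractive projection $\mu$ of $\cC$ onto $\cD$ by
\[
 \mu(a_0\otimes\dots\otimes a_n)=T_pa_0\otimes\dots\otimes T_pa_n
 \qquad(a_i\in A_{e_i},\ p=e_0e_1\cdots e_n).
\]
Theorems 3.6 and 3.8 of \cite{Ch2} assert, respectively, that the following hold for
every $(L,A)$.
\begin{itemize}
\item[(D1)] The inclusion $\cD\to(\cC,d)$ induces an isomorphism on homology.
\item[(D2)] There are bounded linear maps $\sigma_n:\cC_n\to\cC_{n+1}$ $(n\geq0)$
 with $d\sigma+\sigma d=\id-\mu$.
\end{itemize}

\begin{eg}\label{eg:zero}
Let $L$ have two elements, let both constituents be $\mathbb C$ with the zero
product, and let all transition maps be the identity. Then $d=0$. The first homology
group of $(\cC,d)$ has dimension $4$, while that of $\cD$ has dimension $2$. Also
$\id-\mu\neq0$ on $\cC_1$. So (D1) and (D2) both fail.
\end{eg}

\begin{rem}
The argument of \cite{Ch2} breaks down for this example at the normalisation step
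(Theorem 3.4 and Proposition 5.4 there). The $\ell^1$-algebra of the finite
semilattice is treated as a unital subalgebra of the convolution algebra, whereas in
general it only acts by multipliers.
\end{rem}

Here is the corrected statement.

\begin{thm}[Disintegration theorem]\label{t:main}
Let $(L,A)$ be any strong semilattice of Banach algebras.
\begin{enumerate}[\upshape(i)]
\item \textup{(D1)} holds if and only if $\cM$ is exact.
\item \textup{(D2)} holds if and only if $\cW$ is split, and in that case
 \textup{(D1)} holds too.
\item Suppose that each product map $A_e\ptp A_e\to A_e$ has a linear right inverse
 $\rho_e$ with $\rho_e(ac)=\rho_e(a)c$, and that $K=\sup_e\|\rho_e\|<\infty$. Then
 \textup{(D1)} and \textup{(D2)} hold, with a bound on $\|\sigma_n\|$ depending only
 on $n$ and $K$.
\end{enumerate}
\end{thm}

If the $A_e$ have identities $1_e$ of uniformly bounded norm, then (iii) applies
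with $\rho_e(a)=1_e\otimes a$. The transition maps need not be unital.

Theorem~\ref{t:main} rests on the following result, which needs no hypothesis on the
constituents.

\begin{thm}\label{t:iso}
For every $(L,A)$ there is an isomorphism of chain complexes
$\Theta:(\cC,b)\to(\cC,d)$ which is the identity on $\cD$ and satisfies
\[
 \id-\mu=\Theta q\Theta^{-1}.
\]
In degree $n$, both $\Theta$ and $\Theta^{-1}$ are bounded by constants depending
only on $n$.
\end{thm}

\section{An isomorphism of chain complexes}

For a finite set $S\subseteq L$ and $e\in S$, put
\[
 P^S_e=\prod_{f\in S,\ e\not\preceq f}(\id-T_f),
\]
an empty product being the identity. By \eqref{eq:T} these are commuting idempotent
operators on $\fA$, and applying one of them to either factor of a product has the
same effect as applying it to the product.

\begin{lemma}\label{l:orth}
Let $e,g\in S$, $a\in A_e$ and $c\in A_g$. Then, in $\fA$,
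\[
 (P^S_ea)(P^S_gc)=
 \begin{cases}P^S_e(ac)&\text{if }e=g,\\ 0&\text{if }e\ne g.\end{cases}
\]
\end{lemma}

\begin{proof}
The left-hand side is $P^S_eP^S_g(ac)$, which settles the case $e=g$. If $e\ne g$
then $e\not\preceq g$ or $g\not\preceq e$, so $P^S_eP^S_g$ has $\id-T_g$ or
$\id-T_e$ as a factor. Both of these annihilate $ac\in A_{eg}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
For $a_i\in A_{e_i}$ define
\[
 \boxed{\;\Theta(a_0\otimes\dots\otimes a_n)
  =P^S_{e_0}a_0\otimes\dots\otimes P^S_{e_n}a_n,
  \qquad S=\{e_0,\dots,e_n\}.\;}
\]
Each $P^S_{e_i}$ has at most $n$ factors, so $\|\Theta\|\le2^{n(n+1)}$ on $\cC_n$.
For a constant word all the products are empty, so $\Theta$ is the identity on $\cD$.

\smallskip
\emph{$\Theta$ is a chain map.}
Let $x=a_0\otimes\dots\otimes a_n$ be as above, and consider the $i$th face, reading
indices modulo $n+1$. If $e_i\ne e_{i+1}$ then $\partial_i^{\fP}x=0$, and
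$\partial_i^{\fA}\Theta x=0$ by Lemma~\ref{l:orth}. If $e_i=e_{i+1}$ then, by
\eqref{eq:letters}, the same set $S$ is used to compute $\Theta x$ and
$\Theta\partial_i^{\fP}x$, and the lemma gives
$\partial_i^{\fA}\Theta x=\Theta\partial_i^{\fP}x$. Hence $d\Theta=\Theta b$.

\smallskip
\emph{$\Theta$ is invertible.}
Multiplying out $P^S_{e_i}a_i$ gives $a_i$ together with terms
$\pm T_ga_i\in A_{e_ig}$, where $g$ is a product of elements of $S$ and $e_ig$ is
strictly below $e_i$. Thus $N=\id-\Theta$ maps $A_\be$ into a finite sum of blocks
whose words arise from $\be$ by strictly lowering at least one letter and leaving
the others alone. However often we apply $N$, all letters stay in the subsemilattice
generated by $e_0,\dots,e_n$, which has fewer than $2^{n+1}$ elements. So each of
the $n+1$ letters can be lowered fewer than $2^{n+1}$ times. With $R=(n+1)2^{n+1}$
we therefore have $N^R=0$ on every block of $\cC_n$, and
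\[
 \Theta^{-1}=\id+N+\dots+N^{R-1}.
\]
The norm of this operator is bounded in terms of $n$ alone.

\smallskip
\emph{$\Theta$ carries $q$ to $\id-\mu$.}
Every word occurring in the expansion of $\Theta x$ has the same product
$p=e_0\cdots e_n$, so
\[
 \mu\Theta x=T_pP^S_{e_0}a_0\otimes\dots\otimes T_pP^S_{e_n}a_n .
\]
If $\be$ is not constant, choose $i,j$ with $e_i\not\preceq e_j$. Then the $i$th
factor vanishes, because $T_p(\id-T_{e_j})=0$. Hence $(\id-\mu)\Theta$ equals
$\Theta$ on $\cM$. It is zero on $\cD$, and so $(\id-\mu)\Theta=\Theta q$.
\end{proof}

\section{Proving the disintegration theorem}

Throughout this section the face maps are those of $\fP$.

\begin{lemma}\label{l:tail}
If $\cW$ has a splitting $h$, then $\cM$ has a splitting whose norm in degree $n$ is
bounded in terms of $n$ and $\max_{j\le n}\|h_j\|$.
\end{lemma}

The proof uses the standard device of splitting a filtered complex modulo terms of
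lower order, which is also exploited in \cite{CGW}.

\begin{proof}
The coordinate projections $\cW\to\cW^{e,f}$ are contractive chain maps. Compressing
$h$ by them, we may assume that it preserves each $\cW^{e,f}$.

A non-constant word is uniquely of the form $e^kf^l\bv$, where $e\ne f$, $k,l\ge1$,
and the \emph{tail} $\bv$ is a possibly empty word not beginning with $f$. On its
block $A_{e^kf^l}\ptp A_\bv$ put
\[
 s=h\otimes\id,\qquad b'=b|_{\cW}\otimes\id .
\]
These maps preserve the tail, so $b's+sb'=\id$. The operator $b'$ accounts for the
faces $\partial_i$ with $i\le k+l-2$. The face $\partial_{k+l-1}$ vanishes, and each
later face either vanishes or deletes a letter of $\bv$. Thus $b-b'$ shortens tails.

It follows that the chain map $U=bs+sb$ differs from the identity by an operator
which shortens tails. Tails in degree $n\geq 1$ have length less than $n$, so
$(\id-U)^n=0$ on $\cM_n$. Hence $U^{-1}=\sum_{j=0}^{n-1}(\id-U)^j$ exists. It is a
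chain map, and so $sU^{-1}$ is a splitting with the stated bound.
\end{proof}

The next lemma is used only to show that the condition in
Theorem~\ref{t:main}(ii) is necessary.

\begin{lemma}\label{l:retract}
There is a contractive chain projection $r$ of $(\cC,b)$ onto $\cW$.
\end{lemma}

\begin{proof}
Non-zero faces preserve the number of indices $i$ modulo $n+1$ with
$e_i\ne e_{i+1}$. Put $r=0$ on blocks where this number is not $2$. The remaining
words are $e^kf^le^m$, with $e\neq f$, $k,l\ge1$ and $m\ge0$. On the block of such a
word put $r=t^m$, where
\[
 t(a_0\otimes\dots\otimes a_n)=(-1)^na_n\otimes a_0\otimes\dots\otimes a_{n-1}.
\]
Then $r$ is a contractive projection onto $\cW$. With $b_i=(-1)^i\partial_i$ we have
the usual identities $b_0t=b_n$ and $b_it=tb_{i-1}$ $(1\le i\le n)$. They give
\[
 bt^m=\sum_{i\le n-m}t^mb_i+\sum_{i>n-m}t^{m-1}b_i .
\]
On the block of $e^kf^le^m$, the non-zero faces in the first sum leave $m$ unchanged
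and those in the second reduce it by one. So the right-hand side is $rb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) The isomorphism $\Theta$ identifies the inclusion $\cD\to(\cC,d)$ with the
inclusion $\cD\to\cD\oplus\cM$.

(ii) If $\cW$ is split then Lemma~\ref{l:tail} provides a splitting $\kappa$ of
$\cM$. In particular $\cM$ is exact, so (D1) holds. Put
$\sigma=\Theta\kappa q\Theta^{-1}$. Then $\sigma_0=0$ and
\[
 d\sigma+\sigma d=\Theta(b\kappa+\kappa b)q\Theta^{-1}
 =\Theta q\Theta^{-1}=\id-\mu,
\]
which is (D2). Conversely, if $\sigma$ satisfies (D2) then
$\tau=\Theta^{-1}\sigma\Theta$ satisfies $b\tau+\tau b=q$, and so $r\tau|_{\cW}$ is
a splitting of $\cW$ by Lemma~\ref{l:retract}.

(iii) On $\cW^{e,f}$ put
\[
 h(a_0\otimes\dots\otimes a_n)=\rho_e(a_0)\otimes a_1\otimes\dots\otimes a_n .
\]
Then $\|h\|\le K$ and $\partial_0h=\id$. Moreover $\partial_{i+1}h=h\partial_i$ for
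$0\le i\le n$. This is immediate for $0<i<n$, and for $i=n$ both sides vanish. For
$i=0$ it follows from $\rho_e(a_0a_1)=\rho_e(a_0)a_1$ if $a_1\in A_e$, while both
sides vanish if $a_1\in A_f$. Therefore $bh+hb=\id$, and (ii) applies. The bound on
$\sigma_n$ follows from those in Theorem~\ref{t:iso} and Lemma~\ref{l:tail}.
\end{proof}

\begin{rem}
Up to a shift of degree, $\cW^{e,f}$ is the tensor product of the bar complexes of
$A_e$ and $A_f$. The condition in (ii) is thus a relative of Wodzicki's
$H$-unitality, which governs excision for non-unital algebras \cite{Wo}. The map $h$
in (iii) is the familiar splitting of a bar complex.
\end{rem}

\section{Applications to semigroup algebras}

If a semigroup $G$ is a strong semilattice of semigroups $G_e$, then $\ell^1(G)$ is
the convolution algebra of the system $A_e=\ell^1(G_e)$. \emph{Clifford semigroups}
are the strong semilattices of groups. \emph{Normal bands} are the strong
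semilattices of rectangular bands, that is, of semigroups satisfying $x^2=x$ and
$xyz=xz$.

\begin{propn}
Both \textup{(D1)} and \textup{(D2)} hold for the $\ell^1$-algebra of a Clifford
semigroup or a normal band, with a bound on $\|\sigma_n\|$ depending only on $n$.
\end{propn}

\begin{proof}
We apply Theorem~\ref{t:main}(iii) with $K=1$. A group algebra has an identity of
norm one. If $G_e$ is a rectangular band, fix $z\in G_e$ and, as in
\cite[Lemma 7.5]{Ch2}, define $\rho_e(x)=xz\otimes zx$ on point masses. Then
$(xz)(zx)=x$ and
\[
 \rho_e(xy)=xyz\otimes zxy=xz\otimes zxy=\rho_e(x)y. \qedhere
\]
\end{proof}

The vanishing theorems of \cite[\S7]{Ch2} use disintegration only in these two
cases, so they are unaffected by Example~\ref{eg:zero}.

\end{document}
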